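\documentclass[aps,prx,reprint,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\providecommand{\ket}[1]{|#1\rangle}
\providecommand{\bra}[1]{\langle #1|}
\newcommand{\brot}{b_{\mathrm{rot}}}
\newcommand{\FeS}{Fe$_2$S$_2$}
\newcommand{\FeSS}{Fe$_4$S$_4$}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}

\title{Catalysis and coherent rounding of Givens rotation circuits for quantum phase estimation of iron--sulfur clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum walks for factorized electronic-structure Hamiltonians rotate the orbital basis by tabulated angles and then
rotate it back. In the cheapest circuits we know, a Givens rotation and its inverse together cost four Toffolis per bit
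of the angle. We give two constructions that lower this coefficient, and prove both at all widths. The first writes each
angle into one catalyst qubit shared by the two rotations. It costs three Toffolis per bit and leaves the walk operator
unchanged. The second averages coarse rotations coherently inside the block encoding. Beyond the leading five or six
bits it costs one Toffoli per bit, in exchange for a different, unbiased rounding of the orbitals and 2.6\% more walk
steps. On the eight benchmarks of Low \emph{et al.}, phase estimation needs 6.5--12.9\% and 11--30\% fewer Toffolis,
respectively, than with the fused rotation of Fu and Shang. Substituted into the component counts of Wu and Shang's
FeMoco circuit, the constructions lower $7.43\times10^8$ Toffolis to $6.80\times10^8$ and $5.91\times10^8$, on more qubits.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

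The leading resource estimates for the ground-state energies of FeMoco and other iron--sulfur clusters apply quantum
phase estimation (QPE) to a walk built from a factorized Hamiltonian~\cite{vonBurg2021,Lee2021,Caesura2025,Low2025}.
Each term of such a Hamiltonian is simple in its own orbital basis. The walk reaches that basis through $N-1$ Givens
rotations, where $N$ is the number of spatial orbitals, applies the term, and undoes the rotations. For the
double-factorized tensor-hypercontraction (DFTHC) walk of Low \emph{et al.}~\cite{Low2025}, this takes 58--72\% of
the Toffolis in the eight main benchmarks.

Fu and Shang~\cite{Fu2026} reduced a rotation by a $b$-bit angle to $2b-3$ Toffolis, five fewer than Low \emph{et al.}
charge, which lowers the totals by 9.5--14.3\%. They also showed that one signed phase-gradient addition, with fixed
ancilla states, cannot implement a Givens rotation. Other recent work changes the network or the delivery of the angles.
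Khattar \emph{et al.}~\cite{Khattar2026} arrange the rotations in a tree with a separate precision $b_t$ on each edge,
at $2b_t-1$ Toffolis per rotation. Shirobokov \emph{et al.}~\cite{Shirobokov2026} read the angles from a one-hot
register. Wu and Shang~\cite{Wu2026} carry that method to the 76-orbital FeMoco model and reach $7.43\times10^8$
Toffoli equivalents, two thirds of them in rotations. All these circuits pay four Toffolis per angle bit for a
rotation and its inverse.

Our first result lowers four to three without changing the walk (Theorem~\ref{thm:three}). One addition prepares a
qubit whose phase is the angle. With that qubit as a catalyst, the rotation and its inverse need one addition each.
The catalyst is then measured, and one correction removes the phases left by all $N-1$ measurements. The cost per angle
falls from $4b-6$ to $3b-3$. The catalytic step is that of Gidney and Fowler~\cite{GidneyFowler2019}, who used it for
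fixed angles. What we add is a catalyst that is entangled with the table index, together with a cheap way to remove it.

Our second result lowers the coefficient to one (Theorem~\ref{thm:round}). A block encoding needs the right operator
only on average. We therefore rotate by angles of five or six bits, and use the remaining bits only to decide, in
superposition, whether each angle is rounded up or down. The average is a slightly shortened copy of the desired
operator. On a balanced tree the shortening stays below 3\% for every $N$, every orbital and every target precision.

Several ingredients of the second construction are known. Randomized rounding of angles was used by
Low~\cite{Low2021}, and interpolation between discrete angles by Koczor \emph{et al.}~\cite{Koczor2024}. Their
randomness is classical, so a coarse grid causes an error or a sampling overhead that accumulates over the computation.
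Here it only changes the normalization. We also use trees of rotations~\cite{Kerenidis2022,Khattar2026}, the nested
polygons with which Ben-Tal and Nemirovski approximate a Euclidean ball~\cite{BenTal2001}, the sampling of binary
digits with geometric weights~\cite{Bausch2022}, and Winograd's inner-product identity~\cite{Winograd1968}.

Table~\ref{tab:ladder} summarizes the costs. All resource figures below are evaluations of closed formulas and published
component counts. We report no simulation or machine verification.

\begin{table}[b]
\caption{\label{tab:ladder}Toffolis per angle (rotation and inverse) and per select call for FeMoco-76, where $b=14$.
The last column includes the overheads of our constructions. The two tree rows use the same tree and the same number
$n+f$ of bits at each node. The circuit of Ref.~\cite{Wu2026} also chooses between two table rows.}
\begin{ruledtabular}
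\begin{tabular}{lcc}
Construction & Per angle & FeMoco-76\\
\hline
Two full adders~\cite{Low2025} & $4b+4$ & 4\,500\\
Paired one-hot rows~\cite{Wu2026} & $4b-4$ & 3\,874\\
Fused~\cite{Fu2026} & $4b-6$ & 3\,750\\
Catalyzed (Theorem~\ref{thm:three}) & $3b-3$ & 3\,107\\
\hline
Tree of fused rotations & $4n+4f-6$ & 3\,538\\
Averaged tree (Theorem~\ref{thm:round}) & $4n+f-4$ & 2\,126\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Givens rotations with a shared catalyst}\label{sec:givens}

\subsection{The select call and its published cost}

Let $\gamma_{p0},\gamma_{p1}$ be the Majorana operators of mode $p=1,\dots,N$, and write
$\gamma_x(u)=\sum_pu_p\gamma_{px}$ for $u\in\mathbb{R}^N$. We call $x\in\{0,1\}$ the species. A Givens rotation on
modes $p,q$ is
\begin{equation}
G(\theta)=R_0(\theta)R_1(\theta),\qquad R_x(\theta)=e^{\theta\gamma_{px}\gamma_{qx}/2}.
\label{eq:givens}
\end{equation}
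Each factor is a Pauli rotation $e^{i\theta Q_x/2}$, and the two Pauli strings $Q_x=-i\gamma_{px}\gamma_{qx}$ commute.

A DFTHC walk step contains two select calls and two reflections~\cite{Low2025}. A call acts on a superposition of
table rows $\ell$, each with a unit vector $u_\ell$. Apart from spin swaps and phases that we leave unchanged, it applies
\begin{equation}
\gamma_0(u_\ell)^{e_0}\,\gamma_1(u_\ell)^{e_1},
\label{eq:select}
\end{equation}
where $e_0,e_1$ are control bits. The row fixes the degree $e(\ell)=e_0+e_1$. It is one for the $N$ one-body rows, two
for the $RB$ two-body rows (rank $R$, $B$ vectors per rank), and zero for the identity term. There are thus $L=N+RB+1$ rows.

The published circuit writes Eq.~(\ref{eq:select}) as $U^\dagger MU$, with $M$ acting on one mode and $U$ a chain of
$N-1$ Givens rotations. Following Ref.~\cite{Fu2026}, we take the angles to be multiples of $2\pi/2^b$ with
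$b=\brot-1$, where $\brot$ is the published precision. The fused rotations then cost $(N-1)(4b-6)$ Toffolis per call.

As in these papers, we count Toffolis and treat Clifford gates, measurements and classical processing as free. The bits
of the current row are available to Clifford gates, either in a loaded register or as parities of a one-hot encoding of
$\ell$. The Toffoli cost of the published angle lookup and its erasure does not depend on the length of a row.

\subsection{Four primitives}\label{sec:primitives}

Let $P(\phi)=\mathrm{diag}(1,e^{i\phi})$ and $\ket{C_\phi}=(\ket0+e^{-i\phi}\ket1)/\sqrt2$. An $(n+1)$-qubit
phase-gradient register is the product of the states $\ket{C_{\pi/2^k}}$, $k=0,\dots,n$. It is prepared once and reused.
The following facts are known, and Appendix~\ref{app:primitives} derives them with the constants we need.

\emph{Erasure}~\cite{Gidney2018}. A qubit that holds a polynomial of degree at most two, over $\mathbb{F}_2$, in other
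qubits can be erased without Toffolis.

\emph{Catalysis}~\cite{GidneyFowler2019}. Given $\ket{C_\phi}$, the gate $P(\phi)\otimes P(\phi)$ costs one Toffoli and
one $P(2\phi)$ on a temporary qubit. The state $\ket{C_\phi}$ is returned.

\emph{Signed addition}~\cite{Gidney2018,Sanders2020}. Given an $n$-bit register $v$ and a bit $\beta$, the rotation
\begin{equation}
e^{i\theta Z/2},\qquad\theta=2\pi(v+\beta)/2^n,
\label{eq:add}
\end{equation}
or its inverse costs $n-1$ Toffolis. The bit $\beta$ enters as the incoming carry and costs nothing extra.

\emph{Selection}~\cite{Winograd1968}. Let at most one of the bits $s_1,\dots,s_{2t}$ be set. With $t$ Toffolis and
$2t+1$ suitably stored table bits, one can output $\beta_i$ if $s_i=1$ and $\beta_0$ if no bit is set, for any tabulated
$\beta_0,\dots,\beta_{2t}$. The output can be erased without Toffolis. A related halving for table lookups appears in
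Ref.~\cite{Motlagh2026}.

\subsection{Three additions per angle}

\begin{theorem}[Catalyzed rotations]\label{thm:three}
Let $U$ be a product of $m$ Givens rotations on arbitrary pairs of modes, with angles
$\theta_j=2\pi v_j(\ell)/2^{b_j}$, where $0\le v_j<2^{b_j}$ and $2\le b_j\le b$. Let $M$ be a unitary that preserves
$\ell$ and the angles. Then $U^\dagger MU$ can be implemented exactly, on every measurement branch up to a global
phase, with one use of $M$, $m$ catalyst qubits and
\begin{equation}
3\sum_{j=1}^m(b_j-1)+\Phi
\label{eq:cost1}
\end{equation}
Toffolis. If $\ell$ is held one-hot, $\Phi=b-1$. If it is held as two binary numbers $0\le\ell_1<L_1$ and
$0\le\ell_2\le2t$, then
\begin{equation}
\Phi=L_1+(b+3)t+b-2.
\label{eq:phi}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:three}. The angle lookup can output the label $(\ell_1,\ell_2)$ at no cost, so we may
take $L_1=\lceil L/(2t+1)\rceil$ and obtain $\Phi=O(\sqrt{Lb}+b)$. The theorem covers chains as well as trees with
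unequal precisions.

Once its catalyst exists, a complete Givens rotation costs $b-1$ Toffolis and contains a single addition. This is
consistent with the restriction proved in Ref.~\cite{Fu2026}, which assumes ancilla states that do not depend on the
angle. The same dimension argument shows that three additions per angle cannot be reduced to two if each addition
reads one angle and nothing else reads it (Appendix~\ref{app:two}). To go further we stop adding most of the bits.

\section{Coherent rounding}\label{sec:round}

\subsection{Averaging coarse rotations}

Let $\Delta=2\pi/2^n$. If an angle equals $(v+1)\Delta$ with probability $\varphi$ and $v\Delta$ otherwise, the mean of
$(\cos\theta,\sin\theta)$ lies on an edge of the regular $2^n$-gon inscribed in the unit circle. Every direction is
reached by some $v$ and $\varphi$, and the length of the mean is at least $\cos(\pi/2^n)$. At $n=5$ this is already
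0.995. Thus $n$ sets the loss of length, while the number $f$ of bits of $\varphi$ sets the accuracy of the direction.

Three choices turn this observation into a select call. First, we use a balanced tree, so each coordinate is shortened
only $O(\log N)$ times and all nodes of a layer can share their random bits. Second, the two species use independent
random bits, so the mean of the product in Eq.~(\ref{eq:select}) is the product of the means. Third, one further
rotation per call makes the shortening the same for all rows, so the coefficient tables need no change.

Each node needs one rounding decision per species. We obtain it by reading binary digit $i$ of $\varphi$ with
probability $2^{-i}$, which is a selection and costs $f/2$ Toffolis. The decision is the incoming carry in
Eq.~(\ref{eq:add}) and is reused by the inverse rotation. A node therefore costs $4(n-1)+f$.

\subsection{Cost and error}

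Build the tree from the $N$ modes by pairing neighbors layer by layer, passing any unpaired node upward. It has
$D=\lceil\log_2N\rceil$ layers, and layer $d$ has $m_d=\lceil N/2^{d-1}\rceil-\lceil N/2^d\rceil$ nodes. Give layer $d$
a coarse width $n_d\ge2$ and an even fine width $f_d\ge0$, and put
\begin{equation}
\rho=\prod_{d=1}^D\cos(\pi/2^{n_d}).
\end{equation}
The equalizing rotation has width $n_0$, and we set $f_0=0$.

\begin{theorem}[Coherent rounding]\label{thm:round}
Let $k_0$ be an integer with $0\le k_0\le2^{n_0-2}$, and suppose $\eta=\cos(\pi k_0/2^{n_0})\le\rho^2$. For any unit
vectors $u_\ell$, a randomized classical procedure produces a table and vectors $\hat u_\ell$ with
\begin{equation}
\E\hat u_\ell=u_\ell,\qquad
\E\|\hat u_\ell-u_\ell\|^2\le\frac{\pi^2}{\eta}\sum_{d=0}^D4^{-n_d-f_d}.
\label{eq:error}
\end{equation}
For this table there is a unitary $V$, acting also on $A=1+2\sum_df_d$ averaging qubits, such that on row $\ell$, with
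$e_0+e_1=e(\ell)$,
\begin{equation}
\bra{+}^{\otimes A}V\ket{+}^{\otimes A}
=\eta\,\gamma_0(\hat u_\ell)^{e_0}\gamma_1(\hat u_\ell)^{e_1}
\label{eq:block}
\end{equation}
exactly. Applying $V$ or $V^\dagger$, and extending one reflection to the averaging qubits, costs
\begin{equation}
T=\sum_{d=1}^Dm_d(4n_d-4+f_d)+\sum_{d:\,f_d>0}(4f_d-2)+n_0
\label{eq:cost2}
\end{equation}
Toffolis.
\end{theorem}

\begin{corollary}\label{cor:one}
For every $N\ge2$ and $0<\epsilon<1/4$, a root-mean-square vector error of at most $\epsilon$ is achieved with
$\eta>0.974$ and
\[
T\le(N-1)\Bigl(\log_2\frac1\epsilon+18\Bigr)+O\Bigl(\log N\,\log\frac1\epsilon\Bigr).
\]
\end{corollary}

Both are proved in Appendix~\ref{app:round}. The classical randomness is drawn once, when the table is made. The vector
error is also an operator error, because $\|\gamma_x(\hat u)-\gamma_x(u)\|=\|\hat u-u\|$. The same $\hat u_\ell$ appears
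in both species and for both spins, so the rounded Hamiltonian still conserves particle number and spin.

\subsection{Effect on the walk}

We use the following result of Low \emph{et al.}~\cite[Sec.~II]{Low2025}. Suppose
$H=H_{\mathrm{sqrt}}^\dagger H_{\mathrm{sqrt}}+E_{\mathrm{SOS}}$ and a unitary block-encodes
$H_{\mathrm{sqrt}}/\sqrt{2\Lambda}$. The walk formed from this unitary, its inverse and the two reflections that define
the block has eigenphases $\pm\arccos(E/\Lambda-1)$, where $E$ runs over the eigenvalues of $H-E_{\mathrm{SOS}}$. The
number of steps needed to estimate the lowest one, $E_{\mathrm{gap}}$, is proportional to
$[E_{\mathrm{gap}}(2\Lambda-E_{\mathrm{gap}})]^{1/2}$.

Use $V$ in the first call and $V^\dagger$ in the second, and include the averaging qubits in both reflections. By
Eq.~(\ref{eq:block}), every term of the rounded $H_{\mathrm{sqrt}}$ is multiplied by $\eta$. The walk is therefore an
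exact walk for the rounded Hamiltonian with normalization $\Lambda/\eta^2$, and the coarse grid causes no error that
grows with the number of steps. At a given $E_{\mathrm{gap}}$, that number is multiplied by
\begin{equation}
\kappa=\Bigl(1+\frac{\eta^{-2}-1}{1-E_{\mathrm{gap}}/2\Lambda}\Bigr)^{1/2}.
\label{eq:kappa}
\end{equation}

\section{FeMoco and the benchmark walks}\label{sec:systems}

\subsection{Comparison with the fused rotation}

Table~\ref{tab:systems} replaces the rotation term in the eight walks of Low \emph{et al.}'s Table~V, whose
phase-estimation error is 1\,mHa. Appendix~\ref{app:walk} lists the inputs. With Theorem~\ref{thm:three}, the walk
operator, error budget, step count and logical qubit count are all the published ones. The total falls by 6.5--12.9\%
relative to Ref.~\cite{Fu2026}. Measured from Low \emph{et al.}'s totals, the saving grows from 9.5--14.3\% to 15.6--23.8\%.

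\begin{table*}[t]
\caption{\label{tab:systems}Toffolis per walk step, and savings in total QPE Toffolis relative to the fused rotation.
The savings for coherent rounding include the factor $\kappa=1.0262$ in the number of steps. The error column is the
bound in Eq.~(\ref{eq:error}) divided by $\epsilon_{\mathrm{ref}}^2$. Catalyzed rotations need no extra qubits.}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
 & & & \multicolumn{2}{c}{Catalyzed (same walk)} & \multicolumn{4}{c}{Coherent rounding}\\
System & Published~\cite{Low2025} & Fused~\cite{Fu2026} & Step & Saving (\%) & Step & Saving (\%) & Error & Extra qubits\\
\hline
\FeS      & 3\,924  & 3\,544  & 3\,312  & 6.5  & 3\,064  & 11.3 & 0.18 & 121\\
\FeSS     & 7\,356  & 6\,656  & 5\,930  & 10.9 & 4\,968  & 23.4 & 0.92 & 77\\
FeMoco-54 & 10\,203 & 9\,143  & 8\,099  & 11.4 & 6\,809  & 23.6 & 0.19 & 112\\
FeMoco-76 & 14\,629 & 13\,129 & 11\,843 & 9.8  & 9\,881  & 22.8 & 0.45 & 24\\
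CPD1      & 9\,535  & 8\,395  & 7\,359  & 12.3 & 5\,995  & 26.7 & 0.57 & 38\\
XVIII-56  & 7\,685  & 6\,585  & 5\,859  & 11.0 & 5\,251  & 18.2 & 0.18 & 72\\
XVIII-100 & 18\,041 & 16\,061 & 14\,011 & 12.8 & 11\,419 & 27.0 & 0.11 & 120\\
XVIII-150 & 27\,367 & 24\,387 & 21\,229 & 12.9 & 16\,605 & 30.1 & 0.85 & 0\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Theorem~\ref{thm:round} rounds the vectors differently, so it needs an accuracy target. The angles of the published
chain are spherical coordinates. The derivatives $\partial u/\partial\theta_j$ are orthogonal, with squared lengths
$\sum_{p\ge j}u_p^2$. Randomized rounding on a grid of spacing $h=2\pi/2^b$ has variance $h^2/6$ when fractional parts
are uniformly distributed. To leading order in $h$, the mean-square vector error is then
$(h^2/6)\sum_{j<N}\sum_{p\ge j}u_p^2$. Averaged over orbital orderings, the double sum equals $(N+1)/2-1/N\ge N/2$ for
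every $u$. We therefore require our bound, which holds for every vector, to be at most
\begin{equation}
\epsilon_{\mathrm{ref}}^2=Nh^2/12.
\label{eq:ref}
\end{equation}

All systems use the same rule. Layers 1 to 4 have coarse widths $5,5,6,6$ and a common fine width $f$. Higher layers
have $n_d=b+1$ and $f_d=0$, and $n_0=b+1$. We take the smallest even $f$ that meets Eq.~(\ref{eq:ref}). Then
$\rho^2>0.9761$, and we set $\eta=\cos(9\pi/128)\approx0.9757$. We evaluate Eq.~(\ref{eq:kappa}) at
$E_{\mathrm{gap}}/\Lambda=0.1$, which gives $\kappa=1.0262$. The published ratio is 0.07 for \FeS{} and 0.03 for
FeMoco-76, and even a ratio of 0.25 would give $\kappa<1.029$.

The totals fall by 11--30\% relative to the fused rotation and by 20--38\% relative to Low \emph{et al.} For \FeS{},
the two constructions lower $3.60\times10^7$ Toffolis to $3.37\times10^7$ and $3.20\times10^7$. As
Table~\ref{tab:ladder} shows for FeMoco-76, little of the gain comes from the tree itself.

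The saving depends only weakly on the target. For FeMoco-76, taking $f=10$ and replacing the width $b+1$ by 18 brings
Eq.~(\ref{eq:error}) below $h^2/6$. The whole vector is then more accurate, in mean square, than if only the first of
the 75 published angles had been rounded. The step costs 10\,331 Toffolis, and the saving is still 19\%.

\subsection{Comparison with the one-hot walk}\label{sec:onehot}

Wu and Shang's best FeMoco-76 circuit makes 64\,472 steps of 11\,531 CCZ states each, counting two isolated $T$ gates as
one CCZ state~\cite{Wu2026}. A step has 298 rotations, each with 25 ANDs and two $T$ gates. They cost 7\,748 in total,
which leaves 3\,783 for everything else. Their savings outside the rotations can be combined with ours.

Their register has 447 one-hot wires, each shared by at most two rows. We assume that the bit distinguishing the two
rows is available during the call. Taking its AND with every wire costs 447 Toffolis and 447 qubits, and these ANDs are
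erased for free. Every table bit is then a parity of available qubits, and both theorems apply. A step costs
$3\,783+2(447+75\times39+13)=10\,553$ with catalyzed rotations and $3\,783+2(447+2\,126)=8\,929$ with coherent rounding.

The totals are 8.5\% and 20.5\% below theirs (Table~\ref{tab:femoco}), the first for the same fixed-point Hamiltonian.
Splitting the wires is expensive in space, however, and their circuit retains the smaller product of qubits and Toffolis.

\begin{table}[t]
\caption{\label{tab:femoco}Phase estimation for FeMoco-76. Times are magic-state supply times at $31.25\,\mu$s per
Toffoli, the four-factory rate of Refs.~\cite{Fu2026,Wu2026}. The last two rows use the assumption of Sec.~\ref{sec:onehot}.}
\begin{ruledtabular}
\footnotesize\setlength{\tabcolsep}{2pt}
\begin{tabular}{lccccc}
Circuit & Steps & Per step & Total$/10^8$ & Qubits & Hours\\
\hline
Low \emph{et al.}~\cite{Low2025} & 68\,572 & 14\,629 & 10.03 & 1\,454 & 8.71\\
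\quad fused~\cite{Fu2026} & 68\,572 & 13\,129 & 9.00 & 1\,454 & 7.81\\
\quad Theorem~\ref{thm:three} & 68\,572 & 11\,843 & 8.12 & 1\,454 & 7.05\\
\quad Theorem~\ref{thm:round} & 70\,369 & 9\,881 & 6.95 & 1\,478 & 6.04\\
Wu and Shang~\cite{Wu2026} & 64\,472 & 11\,531 & 7.43 & 734 & 6.45\\
\quad Theorem~\ref{thm:three} & 64\,472 & 10\,553 & 6.80 & $\approx1\,260$ & 5.91\\
\quad Theorem~\ref{thm:round} & 66\,162 & 8\,929 & 5.91 & $\approx1\,350$ & 5.13\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Discussion}\label{sec:discussion}

Both constructions treat the select call as a whole. The first uses the fact that each angle occurs twice, and the
second the fact that only one block of the call matters. Neither uses a special property of DFTHC, so they also apply
to the rotated operators of double factorization and tensor hypercontraction~\cite{vonBurg2021,Lee2021,Caesura2025}.
Without spectral amplification, the step count under coherent rounding grows by $\eta^{-2}$, about 5\%.

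The resource estimates carry four qualifications. (1)~They adopt the grid $b=\brot-1$. On a finer grid, each further bit
would cost the fused circuit more than either of ours. (2)~Coherent rounding is matched to the published walks in
vector error. We have not computed the energy shift of the newly rounded Hamiltonians, and equal vector errors need not
give equal shifts. The catalyzed estimates are free of this qualification. (3)~Theorem~\ref{thm:three} needs a
correction table computed during the run, with $O(LN)$ classical additions per call, much as lookup erasure does. The
tree in Theorem~\ref{thm:round} couples distant modes and has Jordan--Wigner strings of total length $O(N\log N)$.
Neither cost appears in a Toffoli count. (4)~The rest of each walk is taken from published counts, and the formal
certificates of Ref.~\cite{Wu2026} do not cover our modifications.

In the averaged tree, the coarse rotations are now the largest cost. Whether a cheaper family of coarse vectors can
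approximate the unit ball equally well, while keeping the rounding decisions cheap, remains open.

\section{Conclusion}

A tabulated Givens rotation and its inverse can be applied exactly for $3b-3$ Toffolis, plus one correction for the
whole network, in place of $4b-6$. Inside a block encoding, every bit beyond the first few can be had for one Toffoli,
with a loss of amplitude below 3\%. On the DFTHC benchmarks these constructions save up to 12.9\% and 30\% of the total
Toffoli count over the fused rotation.

\appendix

\section{Circuit analysis}

\subsection{The primitives}\label{app:primitives}

\emph{Erasure.} Measuring a qubit that holds $q(z)$ in the $X$ basis multiplies the amplitude of each basis state $z$ by
$2^{-1/2}(\pm1)^{q(z)}$. If $q$ has degree at most two, $Z$ and CZ gates cancel the sign up to a global phase.

\emph{Catalysis.} Let $y,y'$ be the two target bits and $k$ the catalyst bit. Compute their majority
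$c=(y\oplus k)(y'\oplus k)\oplus k$ with one Toffoli, apply $P(2\phi)$ to $c$, erase $c$, and replace $k$ by
$k'=k\oplus y\oplus y'$. Since $y+y'+k=k'+2c$, the amplitude $e^{-i\phi k}$ becomes
\[
e^{i\phi(2c-k)}=e^{i\phi(y+y')}\,e^{-i\phi k'}.
\]
The map $k\mapsto k'$ is a bijection, so $\ket{C_\phi}$ is restored and the targets acquire $e^{i\phi(y+y')}$.

\emph{Signed addition.} Let $z$ be the target bit. XOR it into $\beta$ and every bit of $v$, giving $\beta'$ and $v'$.
We apply the phase $\exp[i\pi(v'+\beta')/2^n]$ recursively, starting from $c_0=\beta'$. For $k=0,\dots,n-2$, the bits
$c_k$ and $v'_k$ both need $P(\pi2^{k-n})$. Catalysis with the matching gradient qubit reduces this to
$P(\pi2^{k+1-n})$ on a carry $c_{k+1}$. The last two bits, $c_{n-1}$ and $v'_{n-1}$, need only $S$ gates. This uses
$n-1$ Toffolis. Now $v'+\beta'$ is $v+\beta$ for $z=0$ and $2^n-(v+\beta)$ for $z=1$, so the phases are
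$e^{i\theta/2}$ and $-e^{-i\theta/2}$. Undoing the XORs and applying $Z$ gives Eq.~(\ref{eq:add}), with no residual
phase. Conjugation by $X$ gives the inverse.

\emph{Selection.} Store $\delta_i=\beta_i\oplus\beta_0$ for $i\ge1$, and
$\delta_0=\beta_0\oplus\bigoplus_{k=1}^t\delta_{2k-1}\delta_{2k}$. Because $s_{2k-1}s_{2k}=0$,
\[
\delta_0\oplus\bigoplus_{k=1}^t(s_{2k-1}\oplus\delta_{2k})(s_{2k}\oplus\delta_{2k-1})
=\beta_0\oplus\bigoplus_{i=1}^{2t}s_i\delta_i .
\]
The right side is the selected bit. The left side takes $t$ Toffolis and has degree two, so it can be erased for free.

\subsection{The catalyzed network}\label{app:three}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We follow a fixed row $\ell$ and keep every phase that depends on it. The claim then follows by linearity.

\emph{Preparation.} For each $j$, apply Eq.~(\ref{eq:add}) with $n=b_j$ and $\beta=0$ to a fresh $\ket+$. This yields
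$e^{i\theta_j/2}\ket{C_{\theta_j}}$ for $b_j-1$ Toffolis.

\emph{Rotation.} A fixed Clifford unitary maps the independent commuting strings $Q_0,Q_1$ to $Z$ on two qubits, with
values $z_0,z_1$. In this basis $G(\theta_j)=e^{i\theta_j(1-z_0-z_1)}$. Both it and its inverse therefore have the form
\[
e^{i\theta_j(y+y'-1)},
\]
with $(y,y')=(1-z_0,1-z_1)$ and $(y,y')=(z_0,z_1)$, respectively. Run catalysis on $y,y'$ with $\ket{C_{\theta_j}}$, but
apply $e^{-i\theta_j}P(2\theta_j)=e^{-i\theta_jZ}$ to the carry in place of $P(2\theta_j)$. This produces the displayed
phase and restores the catalyst. Write $v_j=v^-+2^{b_j-1}v^+$, where $v^+$ is the top bit. Then
\[
e^{-i\theta_jZ}=(-1)^{v^+}\exp\Bigl(-\frac i2\,\frac{2\pi v^-}{2^{b_j-1}}\,Z\Bigr),
\]
which is a $Z$ gate on $v^+$ and an inverse signed addition of width $b_j-1$. Each rotation thus costs
$1+(b_j-2)=b_j-1$. Applying $U$, $M$ and $U^\dagger$ in this way brings the count to $3\sum_j(b_j-1)$.

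\emph{Removal.} Measure each catalyst in the computational basis, with outcome $\mu_j$. Row $\ell$ is multiplied by
\[
2^{-m/2}\exp\Bigl[\frac i2\sum_j(1-2\mu_j)\theta_j(\ell)\Bigr].
\]
The modulus is independent of $\ell$, so the outcomes reveal nothing about the state. The phase is cancelled by
$e^{i\pi W(\ell)/2^b}$, where
\[
W(\ell)=\sum_j(2\mu_j-1)\,2^{b-b_j}v_j(\ell)\bmod2^{b+1}
\]
is a table computed classically from the outcomes. Given $W(\ell)$ in a register, apply Eq.~(\ref{eq:add}) with its low
$b$ bits to a target in $\ket0$, and apply $Z$ to its top bit. This gives the required phase for $b-1$ Toffolis.

If $\ell$ is one-hot, CNOTs write and clear $W(\ell)$, so $\Phi=b-1$. Otherwise convert $\ell_1$ and $\ell_2$ to one-hot
form. Each AND with an address bit splits one indicator into two, so this takes at most $(L_1-1)+2t$ Toffolis. Any
function of $\ell_1$ is now a parity of qubits. Each of the $b+1$ bits of $W$ is therefore one selection over $\ell_2$,
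costing $t$. After the phase is applied, the outputs and then the indicators are erased in reverse order. The costs add
up to Eq.~(\ref{eq:phi}).
\end{proof}

\subsection{Restriction on two additions}\label{app:two}

We adapt the argument of Ref.~\cite{Fu2026}. Consider an angle $\theta$ of a chain or tree other than the root angle,
and fix the others at generic values. Then $u=a_0+a_1\cos\theta+a_2\sin\theta$ with nonzero orthogonal vectors $a_i$.
The products $\gamma_{p0}\gamma_{q1}$ are linearly independent, so the matrix elements of $\gamma_0(u)\gamma_1(u)$ span
the five functions $e^{ik\theta}$, $|k|\le2$. These are independent on a grid with $b\ge3$, and remain so after
multiplication by any function without zeros. Suppose $\theta$ enters a circuit branch only through two factors of the
form $e^{i\alpha\theta Q}=\cos\alpha\theta+iQ\sin\alpha\theta$, with $Q^2=1$. Its matrix elements span at most four
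functions. Such a branch cannot be a nowhere-vanishing multiple of the target.

\subsection{The averaged tree}\label{app:round}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Fix a row. Conjugation by $Z_p$ negates $\gamma_{p0}$ and $\gamma_{p1}$, so $N$ table bits and CZ gates account for the
signs of $u$. We may assume $u_p\ge0$. For a node $\nu$ in layer $d$, let $\nu',\nu''$ be its children and
$\Delta=2\pi/2^{n_d}$. For an integer $0\le v<2^{n_d-2}$ and $\varphi\in[0,1]$, define
\begin{align*}
a(v,\varphi)={}&(1-\varphi)\bigl(\cos v\Delta,\ \sin v\Delta\bigr)\\
&+\varphi\bigl(\cos(v+1)\Delta,\ \sin(v+1)\Delta\bigr).
\end{align*}
These points form the boundary of the inscribed polygon in the first quadrant. They meet every ray in that quadrant,
and their lengths lie in $[\cos(\Delta/2),1]$.

\emph{Exact parameters.} At leaf $p$, let $g_p=u_p$ and let $w_p$ be the $p$th basis vector. Moving upward, choose
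$g_\nu\ge0$ and $(a',a'')=a(v_\nu,\varphi_\nu)$ so that $(g_{\nu'},g_{\nu''})=g_\nu(a',a'')$, and set
\begin{equation}
w_\nu=a'w_{\nu'}+a''w_{\nu''}.
\label{eq:rec}
\end{equation}
By induction, $g_\nu w_\nu$ is the restriction of $u$ to the leaves below $\nu$. Also, $g_\nu$ lies between
$(g_{\nu'}^2+g_{\nu''}^2)^{1/2}$ and that number divided by $\cos(\Delta/2)$. At the root, therefore,
\begin{equation}
gw=u,\qquad1\le g\le1/\rho.
\label{eq:gauge}
\end{equation}

\emph{Rounding the fractions.} Round each $\varphi_\nu$ independently to a neighboring multiple $\hat\varphi_\nu$ of
$2^{-f_d}$, with $\E\hat\varphi_\nu=\varphi_\nu$. Its variance is at most $4^{-f_d}/4$. Define $\hat w_\nu$ by
Eq.~(\ref{eq:rec}) with $(\hat a',\hat a'')=a(v_\nu,\hat\varphi_\nu)$. The two children have disjoint supports, so
$\|\hat w_\nu\|\le1$. Since $a$ is affine in $\varphi$, independence gives $\E\hat w_\nu=w_\nu$. For
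$\sigma_\nu^2=\E\|\hat w_\nu-w_\nu\|^2$ it gives
\begin{align*}
\sigma_\nu^2={}&a'^2\sigma_{\nu'}^2+a''^2\sigma_{\nu''}^2\\
&+\Var(\hat a')\,\E\|\hat w_{\nu'}\|^2+\Var(\hat a'')\,\E\|\hat w_{\nu''}\|^2\\
\le{}&\max(\sigma_{\nu'}^2,\sigma_{\nu''}^2)+\pi^24^{-n_d-f_d},
\end{align*}
because a polygon edge has length at most $\Delta$. At the root, $\sigma^2\le\pi^2\sum_{d\ge1}4^{-n_d-f_d}$.

\emph{Rounding the scale.} For degree $e\in\{1,2\}$, consider the numbers
\[
g^{(k)}=\bigl[\cos(\pi k/2^{n_0})/\eta\bigr]^{1/e},\qquad k=0,\dots,k_0.
\]
They decrease from $\eta^{-1/e}\ge1/\rho$ to 1, so by Eq.~(\ref{eq:gauge}) two consecutive ones enclose $g$. Their
spacing is at most $\pi2^{-n_0}\tan(\pi k_0/2^{n_0})\le\pi2^{-n_0}$, since $y^{1/e}$ has slope at most one for $y\ge1$.
Choose $\hat g=g^{(k)}$ from the two, independently of the fractions and with mean $g$. Set $\hat u=\hat g\hat w$.
Then $\E\hat u=u$ and
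\[
\E\|\hat u-u\|^2=g^2\sigma^2+\Var(\hat g)\,\E\|\hat w\|^2 .
\]
With $g^2\le1/\eta$ and $\Var\hat g\le\pi^24^{-n_0}/4$, this proves Eq.~(\ref{eq:error}). For $e=0$ the vector plays no
role, and we take $k=k_0$ and $\hat u=u$.

\emph{Circuit.} Write
$\hat\varphi_\nu=2^{-f_d}\beta_{\nu,0}+\sum_{i=1}^{f_d}2^{-i}\beta_{\nu,i}$ with binary digits $\beta_{\nu,i}$. Give
each pair of a species and a layer its own register $r$ of $f_d$ averaging qubits. Represent each node by the mode of
its leftmost leaf. For $x=1$ and then $x=0$:
\begin{enumerate}
\item In each layer with $f_d>0$, compute the products $r_1\cdots r_i$ with $f_d-1$ Toffolis. The exclusive indicators
$s_i=r_1\cdots r_{i-1}(1-r_i)$ are affine functions of these products.
\item For each node, select $\beta_\nu$ from the digits $\beta_{\nu,i}$, with $f_d/2$ Toffolis. If $f_d=0$, use
$\beta_{\nu,0}$ directly.
\item For $d=1,\dots,D$ and each node of layer $d$, apply $R_x(\theta_\nu)$ to the modes representing its children,
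with $\theta_\nu=(v_\nu+\beta_\nu)\Delta$. By Eq.~(\ref{eq:add}), each costs $n_d-1$.
\item Apply $\gamma_{1x}$ controlled by $e_x$.
\item Undo step 3 at the same cost. Erase the bits of steps 2 and 1 in reverse order.
\end{enumerate}
Finally, apply Eq.~(\ref{eq:add}) with $n=n_0$, $v=k$ and $\beta=0$ to the one remaining averaging qubit, for $n_0-1$
Toffolis. This defines $V$, and its inverse has the same cost. A reflection costs one more Toffoli for each of the $A$
added qubits. The sum is Eq.~(\ref{eq:cost2}).

\emph{Action.} We have $R_x(\theta)^\dagger\gamma_{px}R_x(\theta)=\cos\theta\,\gamma_{px}+\sin\theta\,\gamma_{qx}$, and
$R_x$ commutes with the Majorana operators of all other modes. For fixed values of the registers $r$, steps 1--5
therefore apply $\gamma_x(\tau)^{e_x}$. Here $\tau$ is the root value of the recursion
$\tau_\nu=\cos\theta_\nu\,\tau_{\nu'}+\sin\theta_\nu\,\tau_{\nu''}$, started from the basis vectors.

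The circuit is block diagonal in the registers $r$, so its matrix element between $\ket+$ states is the uniform average
over them. In this average $s_i=1$ has probability $2^{-i}$, and no indicator is set with probability $2^{-f_d}$. Hence
$\beta_\nu$ has mean $\hat\varphi_\nu$, and $(\cos\theta_\nu,\sin\theta_\nu)$ has mean $(\hat a',\hat a'')$. The angle
$\theta_\nu$ depends only on the register of its own layer, whereas $\tau_{\nu'}$ and $\tau_{\nu''}$ depend only on
lower layers. By induction, the mean of $\tau_\nu$ is $\hat w_\nu$. The two species have separate registers, so their
averages multiply. The last averaging qubit contributes $\cos(\pi k/2^{n_0})=\eta\hat g^{\,e}$. The matrix element is
thus $\eta\hat g^{\,e}\gamma_0(\hat w)^{e_0}\gamma_1(\hat w)^{e_1}$, which is Eq.~(\ref{eq:block}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
Let $f$ be the smallest even integer with $f\ge\log_2(1/\epsilon)-2$, so $f<\log_2(1/\epsilon)$. Take
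$n_d=4+\lceil d/2\rceil$ and $f_d=f$ for $d\ge1$, and $n_0=f+9$. By Vi\`ete's product,
\[
\rho^2\ge\prod_{n\ge5}\cos^4\frac{\pi}{2^n}=\Bigl[\frac{\sin(\pi/16)}{\pi/16}\Bigr]^4>0.9745,
\]
so $\eta=\cos(37\pi/512)=0.9743\ldots$ is admissible. The bound in Eq.~(\ref{eq:error}) is at most
$(\pi^2/\eta)(\tfrac83\,4^{-5}+4^{-9})4^{-f}<4^{-f-2}\le\epsilon^2$. Moreover,
\[
\sum_dm_d\lceil d/2\rceil=\sum_{k\ge0}\bigl(\lceil N/4^k\rceil-1\bigr)\le\tfrac43(N-1).
\]
Equation~(\ref{eq:cost2}) now gives $T\le(N-1)(f+12+\tfrac{16}3)+D(4f-2)+f+9$.
\end{proof}

\section{Walk-step counts}\label{app:walk}

Let $T_0$ be the published step cost minus its rotation term $8(N-1)\brot$~\cite{Low2025,Fu2026}. A step with catalyzed
rotations costs $T_0+6(N-1)(b-1)+2\Phi$, with $L_1=\lceil L/(2t+1)\rceil$ in Eq.~(\ref{eq:phi}).

For coherent rounding, let $K_1=N-\lceil N/4\rceil$, $K_2=\lceil N/4\rceil-\lceil N/16\rceil$ and
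$K_3=\lceil N/16\rceil-1$ count the nodes in layers 1--2, in layers 3--4 and above. The published control logic for $M$
costs seven Toffolis. We charge it a second time because the species are treated in turn. A step then costs $T_0+2T'$, with
\[
T'=T+7=(16+f)K_1+(20+f)K_2+4bK_3+16f+b.
\]
The error column of Table~\ref{tab:systems} is $3[10\cdot4^{b-6-f}+(D-3)/4]/(\eta N)$, rounded up.
Table~\ref{tab:inputs} gives the parameters.

\begin{table}[t]
\caption{\label{tab:inputs}Inputs to Table~\ref{tab:systems}. $N$, $R$, $B$ and $\brot=b+1$ are those of Ref.~\cite{Low2025}.}
\begin{ruledtabular}
\footnotesize\setlength{\tabcolsep}{2pt}
\begin{tabular}{lcccccccc}
System & $N$ & $(R,B)$ & $b$ & $T_0$ & $t$ & $\Phi$ & $f$ & $T'$\\
\hline
\FeS      & 20  & (14,15) & 14 & 1\,644 & 2 & 93  & 10 & 710\\
\FeSS     & 36  & (9,18)  & 16 & 2\,596 & 2 & 92  & 10 & 1\,186\\
FeMoco-54 & 54  & (10,27) & 15 & 3\,419 & 2 & 114 & 10 & 1\,695\\
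FeMoco-76 & 76  & (15,57) & 14 & 5\,629 & 5 & 182 & 8  & 2\,126\\
CPD1      & 58  & (9,29)  & 14 & 2\,695 & 3 & 109 & 8  & 1\,650\\
XVIII-56  & 56  & (5,28)  & 11 & 2\,405 & 2 & 77  & 6  & 1\,423\\
XVIII-100 & 100 & (8,75)  & 15 & 5\,369 & 4 & 163 & 10 & 3\,025\\
XVIII-150 & 150 & (9,112) & 15 & 8\,295 & 5 & 209 & 8  & 4\,155\\
\end{tabular}
\end{ruledtabular}
\end{table}

The published layouts reserve $(N-1)(b+1)$ angle qubits and $b+1$ gradient qubits, and have at least 47 idle
temporaries during the rotations~\cite{Fu2026}. That gradient register suffices for both constructions. The catalysts
of Theorem~\ref{thm:three} replace the unused top bit of each angle. The row label (at most 11 qubits) and the carries
fit in the temporaries. The angles are measured out before the phase correction, which uses their space. The label is
measured afterward, and its sign joins the existing erasure correction of the lookup.

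Coherent rounding stores $N+\sum_dm_d(n_d+f_d-1)+n_0$ table bits, $K_1+K_2$ rounding decisions and $8f+1$ averaging
qubits. It also needs $4(f-1)+b$ temporaries. The extra qubits in Table~\ref{tab:systems} are the excess of the first
group over the angle register, plus the excess of the second over 47.

\end{document}
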